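# Joint Design of Pilot Beam Sequences for Channel Tracking in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper treats the joint design of an entire pilot beam sequence for Kalman tracking of a Gauss–Markov MIMO channel with Kronecker correlation. A convex lower bound on the long-run mean square error (MSE) of every pilot sequence is derived, and two designs are compared with it. A weighted sequential design is within a factor $2+\sqrt2$ of the global optimum for all system parameters. A multi-tone design, whose frequencies are the equilibrium positions of charges on a circle, is within a factor $1.53$ when there is one receive antenna and one pilot per slot. For slow fading, the optimal MSE is determined with its exact leading constant at every fixed signal-to-noise ratio (SNR) and, for one pilot per slot, also at high SNR. The known greedy design can lose a factor arbitrarily close to the number of transmit antennas, and eigenvector pilots are in general not optimal.

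## I. Introduction

A base station with a large array can sound only a few spatial directions before the channel changes. In frequency-division duplex systems the receiver must therefore combine pilots from many slots, and the value of each beam depends on the beams sent before and after it.

Noh, Zoltowski, Sung and Love [1] studied this problem for a Gauss–Markov channel and a Kalman estimator. They set the joint optimization aside and minimized the MSE one pilot at a time. Their main result is that an eigenvector of the transmit covariance solves the one-step problem, globally for one receive antenna and locally for several. Choi, Love and Bidigare [2] obtained the one-step rule for block fading, and So et al. [3] optimized the received SNR block by block. Noh, Zoltowski and Love [4] later designed periodic sequences for the steady-state MSE, with the pilots restricted to eigenvectors.

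Related guarantees exist when each measurement comes from a given finite set. Le Ny, Feron and Dahleh [5] gave a convex bound in continuous time that is attained by arbitrarily fast switching. Chamon, Pappas and Ribeiro [6] proved guarantees for greedy sensor selection that depend on the system parameters. For the age of information, Kadota et al. [7] gave a square-root lower bound and compared randomized and max-weight schedules with it, and Ramakanth, Tripathi and Modiano [8] applied such schedules to Wiener processes. A pilot, however, may be any linear combination of the channel coordinates, so the error covariance need not stay diagonal. To our knowledge, no pilot design has been shown to be within an absolute constant of the best sequence.

In the model of [1], we replace one-step optimality by guarantees against all pilot sequences:

- a lower bound that accounts for both the number and the energy of the pilots (Proposition 1);
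- a factor $2+\sqrt2$ for all covariances, fading rates, SNRs and slot structures (Proposition 2);
- a factor $1.53$ for one receive antenna and one pilot per slot (Proposition 3);
- exact leading constants for slow fading (Proposition 4);
- lower bounds on the loss of the greedy design and of all eigenvector designs (Proposition 5).

Section II states the problem, and Section III gives the bound and the designs. Section IV compares them with earlier designs, Section V gives examples, and Section VI concludes.

**Notation.** $A^H$ is the Hermitian transpose of $A$, and $A\preceq B$ means that $B-A$ is positive semi-definite. We write $\iota=\sqrt{-1}$, and $x\sim y$ when $x/y\to1$. Functions of time are right-continuous, and $f(k^-)$ is the left limit at $k$.

## II. System Model

### A. System Setup

As in [1], there are $N_t$ transmit and $N_r$ receive antennas. The vectorized channel and the received signal satisfy
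$$h_{k+1}=ah_k+\sqrt{1-a^2}\,b_k,\qquad y_k=(s_k\otimes I_{N_r})^Hh_k+n_k ,$$
where $0<a<1$. The vectors $h_1$, $b_k$ and $n_k$ are independent, zero-mean and complex Gaussian. The noise has covariance $\sigma^2I$, while $h_1$ and $b_k$ have covariance $R_h=R_t\otimes R_r\ne0$.

A slot has $M=M_p+M_d$ symbols, of which the first $M_p\ge1$ are pilots. We denote the pilot times by $1=t_1<t_2<\cdots$. A pilot sequence is *admissible* if $\sum\|s_k\|^2\le M_p\rho_p$ over the pilots of each slot. This allows power allocation, although all of our designs use the constant power $\rho_p$.

Let $r_1,\dots,r_N$ be the positive eigenvalues of $R_t$, with orthonormal eigenvectors $u_i$, and put $\Sigma=\operatorname{diag}(r_i)$. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the positive eigenvalues of $R_r$, with $\gamma_1=1$ when $N_r=1$. Define
$$\beta=-2\ln a,\qquad \varepsilon=\frac{\beta M}{M_p},\qquad \nu=\frac{\sigma^2}{\rho_p},\qquad \nu_j=\frac{\nu}{\gamma_j}.$$
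Thus $\varepsilon$ is the channel aging per pilot and $1/\nu$ is the pilot SNR.

### B. Channel Estimation

Let $P_{k|k}$ and $P_{k|k-1}$ be the Kalman error covariances based on the pilots, with $P_{0|0}=R_h$. We interpolate between symbols by
$$P(k+t)=a^{2t}P_{k|k}+(1-a^{2t})R_h,\qquad 0\le t<1 .$$

Projection on the eigenvectors of $R_r$ gives independent single-antenna channels with covariances $\gamma_jR_t$ and common pilots. Dividing the $j$-th covariance by $\gamma_j$ and using the basis $u_i$, we obtain $\operatorname{tr}P(t)=\sum_j\gamma_j\operatorname{tr}P^{(j)}(t)$. Here $P^{(j)}(0)=\Sigma$, and
$$\dot P^{(j)}=\beta(\Sigma-P^{(j)})\quad\text{between pilots},\tag{1}$$
$$P^{(j)}(k)^{-1}=P^{(j)}(k^-)^{-1}+c_kc_k^H/\nu_j\quad\text{at a pilot time }k,\tag{2}$$
where $c_k$ has entries $c_{k,i}=u_i^Hs_k/\sqrt{\rho_p}$.

**Problem 1.** Over all admissible pilot sequences, minimize
$$\mathcal E=\limsup_{H\to\infty}\frac1H\int_0^H\operatorname{tr}P(t)\,dt .$$
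The infimum is denoted by $\mathcal E^*$.

The long-run averages of $\operatorname{tr}P_{k|k}$ and $\operatorname{tr}P_{k|k-1}$ over all symbols are increasing affine functions of $\mathcal E$, so they have the same minimizers. The second equals $\alpha\mathcal E+(1-\alpha)\operatorname{tr}R_h$ with $\alpha=\beta/(e^\beta-1)\in(0,1)$. Every approximation guarantee below therefore holds for it as well.

When $M_p=1$, let $\mathcal F$ be the long-run average of $\operatorname{tr}P_{k|k}$ over the pilot times only, and let $\mathcal F^*$ be its infimum. Integrating (1) over a slot gives
$$\operatorname{tr}R_h-\mathcal E=\frac{1-e^{-\varepsilon}}{\varepsilon}\,(\operatorname{tr}R_h-\mathcal F).\tag{3}$$

## III. The Proposed Pilot Beam Sequence Design

### A. A Lower Bound for All Pilot Sequences

For a nonnegative array $z=(z_{ij})$, put
$$A(z)=\frac\varepsilon2\sum_i\max_jz_{ij},\qquad B(z)=\varepsilon\sum_i\max_j\frac{\nu_jz_{ij}(1+z_{ij})}{r_i},$$
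and consider the convex program
$$\mathcal L=\min\Big\{\sum_{i,j}\frac{\gamma_jr_i}{1+z_{ij}}:\ z\ge0,\ A(z)\le1,\ B(z)\le1\Big\}.\tag{4}$$

**Proposition 1.** Every admissible pilot sequence satisfies $\mathcal E\ge\mathcal L$.

*Proof:* See Appendix A.

The constraint on $B$ is an energy balance of the kind used in [5]. The constraint on $A$ expresses that each pilot lowers the covariance by a matrix of rank one, and it does not weaken as the noise vanishes. It extends the counting bound of [7] to arbitrary linear measurements.

### B. Weighted Sequential Design

Let $z$ solve (4). At least one of the two constraints is active, so
$$\mu=A(z)+\sqrt{A(z)^2+B(z)}\in[1,\,1+\sqrt2].$$
The numbers
$$\pi_i=\frac{\varepsilon}{\mu}\max_jz_{ij}+\frac{\varepsilon}{\mu^2r_i}\max_j\nu_jz_{ij}(1+z_{ij})\tag{5}$$
sum to $2A/\mu+B/\mu^2=1$. Define
$$g_j(x)=\frac{x^2}{x+\nu_j},\qquad \psi_{ij}(x)=x-\pi_ig_j(x).$$
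On $x\ge0$, the function $g_j$ is increasing and convex, and $\psi_{ij}$ is concave with $0<\psi_{ij}'\le1$.

Let $x_{ij}(t)\in[0,r_i]$ be an $M$-periodic function with $\dot x_{ij}=\beta(r_i-x_{ij})$ between pilots and $x_{ij}(k)=\psi_{ij}(x_{ij}(k^-))$ at pilots. It exists because the one-slot map of $[0,r_i]$ into itself is continuous. This is the usual comparison recursion for random sensor selection [9]. We use it to define the $M$-periodic weights
$$w_{ij}(t)=\gamma_j\int_t^\infty e^{-\beta(u-t)}\prod_{n:\ t<t_n\le u}\psi_{ij}'\big(x_{ij}(t_n^-)\big)\,du .\tag{6}$$

> **Algorithm 1: Weighted sequential design**
>
> 1. Solve (4) and compute the weights (6) for one slot. Set $\lambda_{ij}=r_i$.
> 2. For $k=1,2,\dots$:
>    - If $k$ is a pilot time, choose $i$ maximizing $\sum_jw_{ij}(k)\,g_j(\lambda_{ij})$. Send $s_k=\sqrt{\rho_p}\,u_i$, and for this $i$ set $\lambda_{ij}\leftarrow\lambda_{ij}-g_j(\lambda_{ij})$.
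>    - For all $i,j$, set $\lambda_{ij}\leftarrow a^2\lambda_{ij}+(1-a^2)r_i$.

The greedy design of [1] is the same procedure with the weights $w_{ij}=\gamma_j$.

**Proposition 2.** For all system parameters, Algorithm 1 satisfies
$$\mathcal E\le\mu\mathcal L+\mathcal G\le(2+\sqrt2)\,\mathcal E^*,\qquad\text{where}\quad\mathcal G=\frac{\operatorname{tr}R_h}{M}\int_0^{M_d}(1-e^{-\beta t})\,dt .$$

*Proof:* See Appendix B.

### C. Multi-Tone Design

An eigenvector sequence must revisit each direction after a whole number of pilots, and two directions cannot share a pilot. The next lemma shows that superposed beams can serve arbitrary fractions $f_i$ with no rounding loss.

**Lemma 1.** Let $f_1,\dots,f_N>0$ sum to one, and put $F=\operatorname{diag}(f_i)$. Let $0=\omega_1<\dots<\omega_N<2\pi$ maximize the concave function
$$\sum_{i<l}f_if_l\ln\sin\frac{\omega_l-\omega_i}{2}.\tag{7}$$
Let $v_n$ be the unit vector with entries $\sqrt{f_i}\,e^{\iota n\omega_i}$. Then there are matrices $Z_n\succeq0$, $n\in\mathbb Z$, with
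$$Z_{n-1}+F=Z_n+v_nv_n^H,\qquad Z_nv_n=0,\qquad [Z_n]_{ii}=\frac{1-f_i}{2}.\tag{8}$$

*Proof:* The function (7) tends to $-\infty$ at the boundary of its domain, so it has an interior maximum. There,
$$\sum_{l\ne i}f_l\cot\frac{\omega_i-\omega_l}{2}=0\tag{9}$$
for $i\ge2$. This also holds for $i=1$, because the left sides, weighted by $f_i$, sum to zero.

Define a Hermitian matrix $Z$ by $Z_{ii}=(1-f_i)/2$ and, for $i\ne l$,
$$Z_{il}=\frac{\sqrt{f_if_l}}{e^{-\iota(\omega_i-\omega_l)}-1}=\frac{\sqrt{f_if_l}}2\Big(-1+\iota\cot\frac{\omega_i-\omega_l}2\Big).$$
The second expression and (9) give $Zv_0=0$. With $D=\operatorname{diag}(e^{\iota\omega_i})$, the first expression gives
$$D^{-1}ZD+F=Z+v_0v_0^H.\tag{10}$$

Suppose that the smallest eigenvalue $\zeta$ of $Z$ is negative. Its eigenvector is orthogonal to $v_0$, so $\zeta$ is an eigenvalue of the right side of (10). But every eigenvalue of the left side is at least $\zeta+\min_if_i$. This contradiction shows that $Z\succeq0$. The matrices $Z_n=D^nZD^{-n}$ then satisfy (8). ∎

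Equation (9) says that charges $f_i$ placed at $e^{\iota\omega_i}$ are in electrostatic equilibrium. Cotangent matrices of this type appear in Moser's treatment of the Sutherland system [10]. Signals that rotate at equally spaced frequencies were used by Kramer in feedback coding [11].

> **Algorithm 2: Multi-tone design ($M_p=1$)**
>
> 1. Take a nonzero vector $z\ge0$. For $N_r=1$, the default choice is the solution of (4). Discard the directions with $z_i=0$.
> 2. Put $f_i=z_i/\sum_lz_l$ and maximize (7).
> 3. In slot $n$, send
> $$s_{t_n}=\Big(\frac{\rho_p}{\sum_lz_l^2/r_l}\Big)^{1/2}\sum_i\frac{z_i}{\sqrt{r_i}}\,e^{\iota n\omega_i}\,u_i .$$

**Proposition 3.** Let $M_p=1$, $0<\theta<1$ and $\kappa=1/(4\theta(1-\theta))$.

*i)* For every $N_r$ and every choice of $z$, Algorithm 2 satisfies
$$\mathcal E\le\sum_{i,j}\frac{\gamma_jr_i}{\theta+z_i/\chi_j},\qquad \chi_j=\Big[\Big(\frac{\kappa\varepsilon}{2}\sum_lz_l\Big)^2+\kappa\varepsilon\nu_j\sum_l\frac{z_l^2}{r_l}\Big]^{1/2}.\tag{11}$$

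*ii)* If $N_r=1$ and $z$ solves (4), then for every $R_t$, $a$ and SNR,
$$\mathcal L\le\mathcal E^*\le\mathcal E\le1.53\,\mathcal L .$$

*Proof:* See Appendices C and D.

### D. Slow-Fading Channels

For slow fading, the upper and lower bounds meet in two regimes. Let
$$N_{\rm eff}=(\operatorname{tr}R_t^{1/2})^2/\operatorname{tr}R_t$$
be the effective number of transmit directions.

**Proposition 4.** Fix $R_t$, $R_r$, $M$ and $M_p$, and let $a\to1$. The SNR may vary with $a$.

*i)* If $\varepsilon/\nu\to0$ and $\varepsilon\nu\to0$, in particular at any fixed SNR, then
$$\mathcal E^*\sim\sqrt{\varepsilon\nu}\;\operatorname{tr}(R_r^{1/2})\,\big(\operatorname{tr}R_t^{1/3}\big)^{3/2}.\tag{12}$$
Algorithm 1 attains this value asymptotically. For $M_p=1$, so does Algorithm 2 with $z_i=r_i^{2/3}$.

*ii)* If $\nu/\varepsilon\to0$, then
$$1-o(1)\le\frac{\mathcal E^*}{\frac\varepsilon2\operatorname{tr}(R_r)\big(\operatorname{tr}R_t^{1/2}\big)^2}\le1+\frac{(M_p-1)M_d}{MN_{\rm eff}}+o(1).\tag{13}$$
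For $M_p=1$ the two sides agree, Algorithm 2 with $z_i=\sqrt{r_i}$ is asymptotically optimal, and
$$\frac{\mathcal F^*}{\varepsilon}\to\operatorname{tr}(R_r)\sum_{i<l}\sqrt{r_ir_l}.\tag{14}$$

*Proof:* See Appendix E.

For $M_p>1$, the gap in (13) is less than $M_p/N_{\rm eff}$, so it vanishes when there are many more effective directions than pilots per slot. For $M_p=1$, the optimal high-SNR pilot above gives equal power to all eigen-directions. The eigenvalues enter only through the frequencies.

## IV. Discussion: Comparison with Eigenvector Designs

The next result shows that both the weights of Algorithm 1 and the superposition of Algorithm 2 matter.

**Proposition 5.** Let $N_r=1$ and $\delta>0$.

*i)* For every $N_t$, $M$, $M_p$ and $\nu$, there are $R_t$ and $a$ for which the greedy design of [1] has $\mathcal E\ge(N_t-\delta)\mathcal E^*$.

*ii)* For $N_t=2$ and $M_p=1$, there are $R_t$, $a$ and $\nu$ for which every sequence of eigenvectors of $R_t$, with any powers, has $\mathcal F\ge(\sqrt2-\delta)\mathcal F^*$.

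*Proof:* See Appendix F.

Both proposed designs use only the channel statistics. Once the weights are stored, Algorithm 1 needs $O(NN_r)$ operations per symbol, like the greedy design. Algorithm 2 needs only a phase rotation in each eigen-direction.

Some questions remain open. We have not determined $\mathcal E^*$ exactly when $\nu$ and $\varepsilon$ are of the same order, or when $a$ is bounded away from one. In those cases the results are the constant factors of Propositions 2 and 3, which we do not claim to be the best possible. These factors concern the time-averaged MSE, and are not claimed for $\mathcal F$ or for the initial transient.

## V. Examples

We evaluate (14) in two cases, with $N_r=M_p=1$, $\varepsilon\to0$ and $\nu/\varepsilon\to0$.

For $N=2$, the equilibrium is $\omega=(0,\pi)$ whatever the eigenvalues are. Alternating the beams $u_1+u_2$ and $u_1-u_2$ is therefore asymptotically optimal. For $(r_1,r_2)=(6,1)$, this gives $\mathcal F\sim\sqrt6\,\varepsilon\approx2.45\,\varepsilon$. By (20) in Appendix F with $L=3$, every eigenvector sequence has $\mathcal F\ge(3-o(1))\varepsilon$.

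For $(r_1,r_2,r_3)=(4,1,1)$, the charges are $(\frac12,\frac14,\frac14)$. Equation (9) gives the frequencies $0$, $\omega$ and $2\pi-\omega$, where $\cos\omega=-\frac23$. The beams $u_1+e^{\iota n\omega}u_2+e^{-\iota n\omega}u_3$ attain $\mathcal F^*\sim5\varepsilon$.

## VI. Conclusions

The joint pilot design problem for Gauss–Markov channels can be solved within an absolute constant factor for all system parameters. For one receive antenna and one pilot per slot, an explicit multi-tone sequence is within $1.85$ dB of the optimum. For slow fading, the optimal MSE is governed by $\operatorname{tr}R_t^{1/3}$ at fixed SNR and by $\operatorname{tr}R_t^{1/2}$ at high SNR. Reaching the high-SNR optimum requires, in general, pilots that are not eigenvectors.

## Appendix

### A. Proof of Proposition 1

We have $(1-a^2)\Sigma\preceq P^{(j)}(k^-)\preceq\Sigma$ and $\|c_k\|^2\le M_p$. Hence $P^{(j)}(t)$ and its inverse are bounded.

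Choose horizons $H\to\infty$ along which all of the finitely many averages below converge. Write $\langle\cdot\rangle_t$ for a limiting time average and $\langle\cdot\rangle_p$ for a limiting average over pilots. If a quantity $\Psi(t)$ is bounded, its jumps must cancel its drift:
$$\big\langle\Psi(k^-)-\Psi(k)\big\rangle_p=\frac{M}{M_p}\langle\dot\Psi\rangle_t.\tag{15}$$

Put $p_{ij}=\langle P^{(j)}_{ii}\rangle_t$ and $z_{ij}=r_i/p_{ij}-1\ge0$. Then $\mathcal E\ge\sum_{i,j}\gamma_jr_i/(1+z_{ij})$, so it suffices to show that $z$ is feasible in (4).

*The constraint on $A$.* Fix $j$, and write $P=P^{(j)}$, $W=\operatorname{diag}(1/p_{ij})$ and $K=\sum_iz_{ij}$. By (2), $P(k^-)-P(k)=d_kd_k^H$ for some vector $d_k$. Applying (15) to $\operatorname{tr}(WP)$ gives
$$\langle d_k^HWd_k\rangle_p=\varepsilon K .$$

Now take $\Psi=\operatorname{tr}(WPWP)$. At a pilot,
$$\Psi(k^-)-\Psi(k)=(d_k^HWd_k)^2+2d_k^HWP(k)Wd_k\ge(d_k^HWd_k)^2 .$$
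Between pilots, discarding the off-diagonal terms of $\Psi$ gives
$$\dot\Psi=2\beta\big[\operatorname{tr}(WPW\Sigma)-\Psi\big]\le2\beta\sum_i\frac{r_iP_{ii}-P_{ii}^2}{p_{ij}^2}.$$
By Jensen's inequality, the left side of (15) is at least $(\varepsilon K)^2$ and the right side is at most $2\varepsilon K$. Hence $\varepsilon K\le2$.

The recursions (1) and (2) are monotone in the covariance and in $\nu_j$, so $P^{(1)}\preceq P^{(j)}$. Thus $\max_jz_{ij}=z_{i1}$, and the case $j=1$ gives $A(z)\le1$.

*The constraint on $B$.* Let $J=P^{-1}$. Between pilots $\dot J=\beta(J-J\Sigma J)$, so $-\dot J_{ii}\ge\beta(r_iJ_{ii}^2-J_{ii})$. At a pilot, $J_{ii}$ rises by $|c_{k,i}|^2/\nu_j$.

The function $r_ix^2-x$ is convex and increasing for $x\ge1/r_i$. Also $J_{ii}\ge1/P_{ii}\ge1/r_i$, which implies $\langle J_{ii}\rangle_t\ge1/p_{ij}$. Therefore (15) gives
$$\langle|c_{k,i}|^2\rangle_p\ge\varepsilon\nu_j\Big(\frac{r_i}{p_{ij}^2}-\frac1{p_{ij}}\Big)=\frac{\varepsilon\nu_jz_{ij}(1+z_{ij})}{r_i}.$$
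The left side does not depend on $j$, and its sum over $i$ is at most one. Hence $B(z)\le1$. ∎

### B. Proof of Proposition 2

Let $\bar x_{ij}$ be the time average of $x_{ij}$.

*Step 1: $\mathcal E\le\sum_{i,j}\gamma_j\bar x_{ij}$.* Under Algorithm 1, $P^{(j)}(t)$ is diagonal, with entries $\lambda_{ij}(t)$. The weights (6) are positive and bounded. They satisfy $\dot w_{ij}=\beta w_{ij}-\gamma_j$ between pilots, and $w_{ij}(k^-)=\psi'_{ij}(x_{ij}(k^-))\,w_{ij}(k)$ at pilots.

Consider the bounded function $\Phi=\sum_{i,j}w_{ij}(\lambda_{ij}-x_{ij})$. Between pilots,
$$\dot\Phi=-\sum_{i,j}\gamma_j(\lambda_{ij}-x_{ij}).$$
At a pilot, the score of the chosen index is at least the $\pi$-average of the scores. Using this and then the concavity of $\psi_{ij}$,
$$\Phi(k)\le\sum_{i,j}w_{ij}(k)\big[\psi_{ij}(\lambda_{ij}(k^-))-\psi_{ij}(x_{ij}(k^-))\big]\le\Phi(k^-).$$
Hence $\int_0^H\sum_{i,j}\gamma_j(\lambda_{ij}-x_{ij})\,dt\le\Phi(0)-\Phi(H)$, which proves the step.

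*Step 2: a bound on $\bar x_{ij}$.* Fix $i,j$ and omit these indices. Put $\xi_m=x(m^-)$ for $1\le m\le M_p+1$, and let $\bar\xi$ be the mean of $\xi_1,\dots,\xi_{M_p}$.

Each $\xi_{m+1}$ is obtained from $\xi_m$ by the same increasing map, so the sequence is monotone. Since $x$ does not decrease between pilots, periodicity gives $\xi_{M_p+1}\le\xi_1$. The sequence is therefore nonincreasing, and $\xi_{M_p}\le\bar\xi$.

For $m\le M_p$ we have $x\le\xi_m$ on $[m-1,m)$. For $0\le t\le M_d$ we have $x(M_p+t)\le\bar\xi+r(1-e^{-\beta t})$. Consequently,
$$\bar x\le\bar\xi+\frac rM\int_0^{M_d}(1-e^{-\beta t})\,dt.\tag{16}$$

Let $p=r/(1+z)$, where $z$ is the corresponding entry of the solution of (4). If $\bar x\le p$, then $\bar x\le\mu p$. Suppose instead that $\bar x>p$. The balance over one slot is $\pi\sum_{m\le M_p}g(\xi_m)=M\beta(r-\bar x)$. By convexity of $g$ and by (5),
$$\pi g(\bar\xi)\le\varepsilon(r-\bar x)<\varepsilon(r-p)=\Big(\frac{\varepsilon z}{\mu}+\frac{\varepsilon\nu_jz(1+z)}{\mu^2r}\Big)g(\mu p)\le\pi g(\mu p).$$
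Hence $\bar\xi<\mu p$. In both cases, $\bar x$ is at most $\mu p$ plus the last term of (16). Summing with weights $\gamma_j$ gives $\mathcal E\le\mu\mathcal L+\mathcal G$.

Finally, under any pilot sequence, $P(lM+M_p+t)\succeq(1-e^{-\beta t})R_h$ for $0\le t\le M_d$. Thus $\mathcal G\le\mathcal E^*$, and Proposition 1 completes the proof. ∎

### C. Comparison with a Random-Walk Channel

**Lemma 2.** Fix $j$, $\theta\in(0,1)$ and $\kappa=1/(4\theta(1-\theta))$. Let $Y(t)\succ0$, $t\ge1$, satisfy $\dot Y=\kappa\beta\Sigma$ between pilots and
$$Y(k)^{-1}\preceq Y(k^-)^{-1}+c_kc_k^H/\nu_j\tag{17}$$
at all pilot times $k>1$. If $Y_{ii}$ has time average $\bar y_i$, then the upper limit of the time average of $P^{(j)}_{ii}$ is at most $(\theta/r_i+1/\bar y_i)^{-1}$.

*Proof:* Let $\varphi(y)=y/(1+\theta y)$, and define
$$X=\varphi(\Sigma^{-1/2}Y\Sigma^{-1/2}),\qquad C=\Sigma^{1/2}X\Sigma^{1/2}=(\theta\Sigma^{-1}+Y^{-1})^{-1}.$$
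Between pilots, the argument of $\varphi$ has derivative $\kappa\beta I$. Therefore
$$\dot X=\kappa\beta(I-\theta X)^2=\beta(I-X)+\kappa\beta\big((1-2\theta)I+\theta X\big)^2,$$
so that $\dot C\succeq\beta(\Sigma-C)$. Also $\theta C\preceq\Sigma$.

Let $\eta(t)=\eta_0e^{-\theta\beta t}$ and $\Delta=(1+\eta)C-P^{(j)}$, with $\eta_0>0$ so large that $\Delta(1)\succeq0$. Between pilots,
$$\dot\Delta+\beta\Delta\succeq\beta\eta(\Sigma-\theta C)\succeq0 .$$
If $\Delta(k^-)\succeq0$ at a pilot time, then (2) and (17) give
$$P^{(j)}(k)^{-1}\succeq\frac{C(k^-)^{-1}+c_kc_k^H/\nu_j}{1+\eta}\succeq\frac{C(k)^{-1}}{1+\eta}.$$
Hence $\Delta(t)\succeq0$ for all $t\ge1$.

Since $\varphi$ is concave, the spectral theorem and Jensen's inequality give $C_{ii}\le r_i\varphi(Y_{ii}/r_i)$. A second application of Jensen's inequality, over time, and $\eta\to0$ prove the lemma. ∎

We now construct $Y$ from Lemma 1. Put $\tau=M/M_p$ and $\tau_n=n\tau-M_d$. The offsets $\delta_n=t_n-\tau_n$ have period $M_p$, and $\delta_n=M_d(1-n/M_p)\ge0$ for $1\le n\le M_p$. Their mean is $\bar\delta=M_d(M_p-1)/(2M_p)$.

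For $b>0$ and $T=\kappa\varepsilon\Sigma F^{-1}$, define
$$Y(t)=T^{1/2}\Big(Z_n+bI+\frac{t-\tau_n}{\tau}F\Big)T^{1/2},\qquad t_n\le t<t_{n+1}.$$
Then $Y\succeq bT$ and $\dot Y=\kappa\beta\Sigma$. By (8),
$$Y(t_n^-)-Y(t_n)=T^{1/2}v_nv_n^HT^{1/2}.\tag{18}$$
The integral of $t-\tau_n$ over $[t_n,t_{n+1})$ is $\frac12[(\delta_{n+1}+\tau)^2-\delta_n^2]$. Summing over a slot shows that $t-\tau_n$ has time average $\bar\delta+\tau/2$. With the diagonal entries in (8), this gives
$$\bar y_i=\frac{\kappa\varepsilon r_i}{f_i}\Big(\frac12+b\Big)+\frac{\kappa\varepsilon r_i}{2}\cdot\frac{(M_p-1)M_d}{M}.\tag{19}$$

### D. Proof of Proposition 3

*i)* A direction with $z_i=0$ is never sounded and is independent of the others. Its normalized error is $r_i\le r_i/\theta$. We may therefore assume that all $z_i$ are positive.

For $M_p=1$ we have $\tau_n=t_n$. Since $Z_nv_n=0$ and $\|v_n\|=1$, (18) gives
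$$Y(t_n)^{-1}-Y(t_n^-)^{-1}=\frac{T^{-1/2}v_nv_n^HT^{-1/2}}{b(b+1)}.$$
The vector $T^{-1/2}v_n$ has entries $f_ie^{\iota n\omega_i}/\sqrt{\kappa\varepsilon r_i}$, so it is parallel to the unit vector $c_{t_n}$ of Algorithm 2. Thus (17) holds with equality if we choose $b$, separately for each $j$, so that
$$b(b+1)=\frac{\nu_j}{\kappa\varepsilon}\sum_l\frac{f_l^2}{r_l}.$$
Since $(\frac12+b)^2=\frac14+b(b+1)$, equation (19) becomes $\bar y_i=r_i\chi_j/z_i$. Lemma 2 now gives (11).

*ii)* The constraints of (4) give $\chi_1^2\le\kappa^2+\kappa$. By (11),
$$\mathcal E\le\max\big\{1/\theta,\ \sqrt{\kappa^2+\kappa}\big\}\,\mathcal L .$$
For $\theta=0.655$ we have $\kappa<1.107$, and both terms in the maximum are less than $1.53$. ∎

### E. Proof of Proposition 4

*i)* Let $z$ be feasible in (4). Then $\sum_iz_{ij}^2/r_i\le1/(\varepsilon\nu_j)$ for every $j$. The inequalities of Hölder and Minkowski give
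$$\sum_i\frac{r_i}{1+z_{ij}}\ge\frac{\big(\sum_ir_i^{1/3}\big)^{3/2}}{\big(\sum_i(1+z_{ij})^2/r_i\big)^{1/2}}\ge\frac{\big(\sum_ir_i^{1/3}\big)^{3/2}}{(\varepsilon\nu_j)^{-1/2}+\big(\sum_i1/r_i\big)^{1/2}}.$$
Since $\varepsilon\nu\to0$, $\mathcal L$ is at least $1-o(1)$ times the right side of (12).

The condition $B(z)\le1$ alone implies $A(z)=O(\sqrt{\varepsilon/\nu})\to0$. The choice
$$1+z_{ij}=r_i^{2/3}\Big(\varepsilon\nu_j\sum_lr_l^{1/3}\Big)^{-1/2}$$
is eventually nonnegative and has $B(z)\le1$, so it is eventually feasible. Its objective value equals the right side of (12), to which $\mathcal L$ is therefore asymptotic.

At the solution of (4) we also have $A\to0$, so $\mu\to1$. Moreover, $\mathcal G=O(\varepsilon)=o(\sqrt{\varepsilon\nu})$. Propositions 1 and 2 now give (12) and the claim for Algorithm 1. The claim for Algorithm 2 follows from (11) with $\theta=\frac12$, $\kappa=1$ and $z_i=r_i^{2/3}$.

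*ii)* For feasible $z$, the constraint $A\le1$ and the Cauchy–Schwarz inequality give
$$\sum_i\frac{r_i}{1+z_{ij}}\ge\frac{(\sum_i\sqrt{r_i})^2}{N+2/\varepsilon}.$$
This proves the lower bound in (13).

For the upper bound, use Appendix C with
$$\theta=\tfrac12,\qquad f_i=\frac{\sqrt{r_i}}{\sum_l\sqrt{r_l}},\qquad b=\frac{\max_j\nu_j}{\min_iT_{ii}}=O(\nu/\varepsilon).$$
By (18), the matrix $Y(t_n)^{-1}-Y(t_n^-)^{-1}$ is positive semi-definite of rank one. Since $Y\succeq bT$, its norm is at most $1/\max_j\nu_j$. Take $c_{t_n}$ to be a unit vector in its range, with the first pilot arbitrary. Then (17) holds for every $j$, and Lemma 2 and (19) give
$$\mathcal E\le\operatorname{tr}(R_r)\sum_i\bar y_i=\frac\varepsilon2\operatorname{tr}(R_r)\big(\operatorname{tr}R_t^{1/2}\big)^2\Big(1+2b+\frac{(M_p-1)M_d}{MN_{\rm eff}}\Big).$$
As $b\to0$, this proves (13).

For $M_p=1$, the claim for Algorithm 2 follows from (11) with $\theta=\frac12$ and $z_i=\sqrt{r_i}$. Finally, (3) gives $\mathcal F^*=\mathcal E^*-\frac\varepsilon2\operatorname{tr}R_h+O(\varepsilon^2)$, which yields (14). ∎

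### F. Proof of Proposition 5

*i)* Take $r_1=1$ and $r_2=\dots=r_{N_t}=\eta\in(0,1)$. Under the greedy design the error covariance is diagonal. Let $J_i$ be the reciprocal of its $i$-th entry, and let $J_*>1$ solve $J_*(J_*-1)=1/(\varepsilon\nu)$.

Between pilots, $\dot J_1=-\beta J_1(J_1-1)$. Hence $J_1$ falls at rate at least $M_p/(M\nu)$ while it exceeds $J_*$. In a closed interval of length $\ell$, the pilots raise it by at most $(\ell/M+1)M_p/\nu$. Starting from the last crossing of $J_*$, we obtain $J_1\le J_*+M_p/\nu$ at all times.

The greedy design sounds a direction $i\ge2$ only when $J_i\le J_1$, and $J_i$ does not increase otherwise. For $a$ close to one we also have $J_i(0)=1/\eta\le J_*$. Thus every $J_i$ stays at or below $J_*+(M_p+1)/\nu$, and
$$\mathcal E\ge(1-o(1))\,N_t\sqrt{\varepsilon\nu}.$$
By (12), $\mathcal E^*\sim\sqrt{\varepsilon\nu}\,\big(1+(N_t-1)\eta^{1/3}\big)^{3/2}$. It remains to choose $\eta$ small and then $a$ close to one.

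*ii)* Fix an integer $L\ge2$, and take $r_1=L(L+1)/2$ and $r_2=1$. Consider the first $n$ pilots of an eigenvector sequence, and let $q$ be the fraction sent along $u_2$.

Just after a pilot along $u_2$, the first error variance is at least $r_1(1-e^{-\varepsilon})$. If none of the latest $l$ pilots was along $u_2$, the second error variance is at least
$$1-e^{-l\varepsilon}=\sum_{m=1}^le^{-(m-1)\varepsilon}(1-e^{-\varepsilon}).$$
For each $l$, this situation occurs at a fraction at least $1-lq$ of the pilot times. The average of $\operatorname{tr}P_{k|k}$ over the $n$ pilots is therefore at least
$$e^{-L\varepsilon}(1-e^{-\varepsilon})\Big[r_1q+\sum_{l=1}^L(1-lq)\Big]=e^{-L\varepsilon}(1-e^{-\varepsilon})\,L.\tag{20}$$

Let $\nu=\varepsilon^2\to0$. By (14), $\mathcal F^*\sim\varepsilon\sqrt{L(L+1)/2}$. The ratio of (20) to $\mathcal F^*$ tends to $\sqrt{2L/(L+1)}$, which approaches $\sqrt2$ as $L$ grows. ∎
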